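\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Life span for a system of wave equations]
{A short proof of the life span estimate for a system of wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L05, 35L15; Secondary 35L71, 35B44}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hidano and Yokoyama on blow-up and on
the upper bound of the life span for the system $\square u=|v|^q$,
$\square v=|\pa_t u|^p$ in $n\geq 2$ space dimensions. When averaged over one
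fixed ball, the system yields two autonomous differential inequalities. We bound
their solutions by looking at a maximum point of a single function. This
replaces the non-autonomous blow-up lemma, the iteration scheme and the cut-off
estimates on which the earlier proofs rest.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the system
\begin{equation}\label{sys}
 \square u=|v|^q,\quad \square v=|\pa_t u|^p
 \qquad\mbox{in } [0,T)\times\R^n,
\end{equation}
where $\square=\pa_t^2-\Delta$, $n\geq2$, $p,q>1$ and $0<T\leq\infty$. The
unknowns are real-valued, and they start from the data
\begin{equation}\label{data}
 (u,\pa_tu,v,\pa_tv)|_{t=0}=\ep\,(f,g,\tilde f,\tilde g).
\end{equation}
The question is how large $T$ can be when the parameter $\ep>0$ is small.

For the single equation $\square u=|u|^q$, the threshold between blow-up and
global existence of small solutions is the positive root of
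$(n-1)q^2-(n+1)q-2=0$; see, e.g., \cite{J79}, \cite{S84}, \cite{GLS},
\cite{YZ06}. For $\square v=|\pa_tv|^p$, arbitrarily small data can lead to
blow-up if $p\leq(n+1)/(n-1)$; see \cite{J81}, \cite{Z01}. When two powers are
present, the threshold becomes a curve in the $p$-$q$ plane. See \cite{HZ},
\cite{HWY} for $\square u=|u|^q+|\pa_tu|^p$, and \cite{DGM} for the system
$\square u=|v|^q$, $\square v=|u|^p$.

Hidano and Yokoyama \cite{HY} proved blow-up for \eqref{sys} below a certain
curve, with an upper bound for $T$. They complemented this by two existence
theorems, which show that part of the curve is critical for radial solutions
when $n=3$, and that the bound is sharp when $p=q=2$ and $n=2,3$. Our subject is
their blow-up theorem, and we do not revisit the existence theory.

We keep the notion of solution used in \cite{HY}. Writing
$\lb\cdot,\cdot\rb$ for the integral of a product over $\R^n$, we require the
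following.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every $\psi\in C_0^\infty((0,T)\times\R^n)$,
\[
 \int_0^T\lb u,\square\psi\rb\,dt=\int_0^T\lb|v|^q,\psi\rb\,dt,\qquad
 \int_0^T\lb v,\square\psi\rb\,dt=\int_0^T\lb|\pa_tu|^p,\psi\rb\,dt.
\]
\item The functions $u,v,\pa_tu,\pa_tv$ belong to $C([0,T);L^1(\R^n))$ and take
the values \eqref{data}. In addition, $v\in C((0,T);L^q(\R^n))$ and
$\pa_tu\in C((0,T);L^p(\R^n))$.
\end{enumerate}

\begin{theorem}\label{main}
Let $n\geq2$, $p,q>1$ and
\begin{equation}\label{range}
 \left(\frac{n-1}{2}p-1\right)(pq-1)<p+2.
\end{equation}
Let $f,g,\tilde f,\tilde g$ be non-negative with $f+g\not\equiv0$, and let
$0<\ep\leq1$. If $(u,v)$ is a solution of \eqref{sys}--\eqref{data} with
\begin{equation}\label{cone}
 \supp(u,v,\pa_tu,\pa_tv)\subset\{(t,x)\,:\,|x|\leq t+1\},
\end{equation}
then
\begin{equation}\label{life}
 T\leq C_1\,\ep^{-\frac{p(pq-1)}{p+2-\left(\frac{n-1}{2}p-1\right)(pq-1)}},
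\end{equation}
where $C_1$ depends only on $n,p,q,f,g$.
\end{theorem}

This is Theorem 1.1 of \cite{HY} without its two further hypotheses
$p<2n/(n-1)$ and $\tilde g\not\equiv0$. The restriction $\ep\leq1$ expresses the
standing smallness assumption of \cite{HY}, and $1$ may be replaced by any fixed
number; see \eqref{final}.

We know of three earlier proofs of \eqref{life}. The original one depends on a
Kato-type lemma for differential inequalities with time-dependent coefficients
\cite[Lemma 2.1]{HY}. Following \cite{KTW}, that lemma is reduced to a first
order inequality by repeated multiplication and integration. Palmieri and
Takamura \cite{PT} instead iterate lower bounds, and solve recursions for the
exponents and the constants. The shortest earlier argument is the test function
method of Ikeda, Sobajima and Wakasa \cite{ISW}. It estimates coupled space-time
integrals weighted by powers of cut-off functions, and it detects $\pa_tu$ by
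means of a truncated self-similar wave and a separate weak formulation
\cite[Lemmas 3.1--3.5 and Section 9]{ISW}. The papers \cite{ISW} and \cite{PT}
have somewhat different hypotheses on the data, and they already dispense with
$p<2n/(n-1)$. They also treat a larger set of pairs $(p,q)$ and its boundary,
which we do not consider.

The simplification offered here has two parts. First, we average over a ball
which does not move with $t$, so that no time-dependent coefficient appears.
Second, we bound the solutions of the resulting autonomous inequalities by using
them once, starting at a maximum point of a weighted function. There is no
iteration, no cut-off function has to be estimated, and no earlier result is
invoked.

The ingredients have the following sources. The functionals $F$, $G$ and the
lower bound \eqref{lower} below are those of \cite{HY}; we derive the latter
directly from the inequality $y''\geq y$. The function $\ph$ and the estimate
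\eqref{norm} are due to Yordanov and Zhang \cite{YZ05}, \cite{YZ06}. The plan of
comparing a lower bound with an upper bound independent of the data is also that
of \cite{ISW}. Finally, maximizing a function weighted by a power of the
distance to the boundary is a classical way to obtain universal bounds in
elliptic and parabolic problems; compare the doubling lemma of Pol\'a\v cik,
Quittner and Souplet \cite{PQS}.

Section 2 contains the whole proof. The letters $C$, $c$ denote positive
constants depending at most on $n,p,q,f,g$.

\section{Proof of Theorem \ref{main}}

Let $\phi\in C^\infty(\R^n)$. By \eqref{cone}, we may take
$\psi=\theta(t)\phi(x)$ in (i) for any $\theta\in C_0^\infty((0,T))$. This gives
\begin{equation}\label{id}
 \frac{d^2}{dt^2}\lb u,\phi\rb=\lb u,\Delta\phi\rb+\lb|v|^q,\phi\rb,\qquad
 \frac{d^2}{dt^2}\lb v,\phi\rb=\lb v,\Delta\phi\rb+\lb|\pa_tu|^p,\phi\rb.
\end{equation}
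By (ii), these identities hold classically on $(0,T)$, and $\lb u,\phi\rb$,
$\lb v,\phi\rb$ belong to $C^1([0,T))$. In particular, $F=\lb u,1\rb$ and
$G=\lb v,1\rb$ satisfy $F''=\|v\|_{L^q}^q$ and $G''=\|\pa_tu\|_{L^p}^p$.

Fix $\tau\in(0,T)$. Up to time $\tau$ the solution is supported in the ball
$B=\{|x|\leq\tau+1\}$. Let $a=F'/|B|$ and $b=G/|B|$ be the averages of $\pa_tu$
and $v$ over $B$. Jensen's inequality gives
\begin{equation}\label{ode}
 a'\geq|b|^q,\quad b''\geq|a|^p\qquad\mbox{on }(0,\tau).
\end{equation}
These inequalities bound $b$ from above, whatever the size of the data.

\begin{lemma}\label{key}
Let $p,q>1$ and $\gamma=(p+2)/(pq-1)$. Suppose that $a,b,b'$ are continuous on
$[0,\tau]$ and non-negative at $t=0$, and that \eqref{ode} holds. Then
\[
 b(t)\leq C_0(\tau-t)^{-\gamma}\qquad(0\leq t<\tau),
\]
where $C_0$ depends only on $p$ and $q$.
\end{lemma}

\subsection{Proof of Lemma \ref{key}}
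The functions $a$, $b'$, $b$ are non-negative and non-decreasing. Hence, for
$0\leq t<t+2h\leq\tau$, \eqref{ode} and Taylor's formula give
\begin{equation}\label{step}
 a(t+h)\geq h\,b(t)^q,\qquad
 b(t+2h)\geq\tfrac12h^2a(t+h)^p\geq\tfrac12h^{p+2}b(t)^{pq}.
\end{equation}
Let $M$ be the maximum of $(\tau-t)^\gamma b(t)$ on $[0,\tau]$, attained at
$t_*$. We may assume $M>0$, so that $h=(\tau-t_*)/4$ and $b(t_*)$ are positive
and $M=(4h)^\gamma b(t_*)$. By \eqref{step} and the definition of $M$,
\[
 \tfrac12h^{p+2}b(t_*)^{pq}\leq b(t_*+2h)\leq(2h)^{-\gamma}M=2^\gamma b(t_*).
\]
Since $p+2=\gamma(pq-1)$, this says that
$(4^{-\gamma}M)^{pq-1}\leq2^{\gamma+1}$.
\qed

\subsection{Proof of Theorem \ref{main}}
We may assume $T>4$. To bound $b$ from below, we use the positive function
\[
 \ph(x)=\int_{S^{n-1}}e^{x\cdot\omega}\,d\omega,\qquad \Delta\ph=\ph.
\]
By \eqref{id}, $y=\lb u,\ph\rb$ satisfies $y''\geq y$. Thus $e^{-t}(y'+y)$ and
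$e^{t}(y'-y)$ are non-decreasing. Adding the resulting lower bounds for $y'+y$
and $y'-y$, we get
\begin{equation}\label{growth}
 \lb\pa_tu(t),\ph\rb=y'(t)\geq y'(0)\cosh t+y(0)\sinh t
 \geq\ep\lb f+g,\ph\rb\sinh t.
\end{equation}

Since $\cos\vartheta\leq1-\vartheta^2/5$ on $[0,\pi]$, polar coordinates give,
for $r=|x|>0$,
\[
 \ph(x)\leq Ce^r\int_0^\infty e^{-r\vartheta^2/5}\vartheta^{n-2}\,d\vartheta
 =Ce^rr^{-\frac{n-1}{2}}.
\]
Put $p'=p/(p-1)$ and $k=(n-1)(1-p'/2)$. By l'H\^opital's rule, it follows that
\begin{equation}\label{norm}
 \int_{|x|\leq t+1}\ph^{p'}\,dx\leq C+C\int_1^{t+1}e^{p'r}r^k\,dr
 \leq Ce^{p't}t^k\qquad(t\geq1).
\end{equation}
H\"older's inequality, \eqref{cone}, \eqref{growth} and \eqref{norm} now yield
\begin{equation}\label{lower}
 G''(t)=\|\pa_tu(t)\|_{L^p}^p\geq c\,\ep^pt^{-k(p-1)}
 =c\,\ep^pt^{\,n-1-\frac{n-1}{2}p}\qquad(1\leq t<T).
\end{equation}

Take any $\tau\in[4,T)$. As $|B|\leq C\tau^n$, \eqref{lower} shows that
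$b''\geq c\,\ep^p\tau^{-1-\frac{n-1}{2}p}$ on $[\tau/4,\tau/2]$. We integrate
twice over this interval, using $b,b'\geq0$, and then apply Lemma \ref{key}:
\[
 c\,\ep^p\tau^{1-\frac{n-1}{2}p}\leq b(\tau/2)\leq C\tau^{-\gamma}.
\]
In other words, $\ep^p\tau^\sigma\leq C$, where
\[
 \sigma=\gamma+1-\frac{n-1}{2}p
 =\frac{p+2-\left(\frac{n-1}{2}p-1\right)(pq-1)}{pq-1}.
\]
Condition \eqref{range} means that $\sigma>0$. Letting $\tau\uparrow T$, we
conclude that
\begin{equation}\label{final}
 T\leq\max\{4,\,C\ep^{-p/\sigma}\}
\end{equation}
for every $\ep>0$. For $\ep\leq1$ this implies \eqref{life}.
\qed

\begin{remark}
The brevity of the proof does not come from the pointwise sign conditions.
Suppose instead, as in \cite{ISW}, only that $\int g\,dx>0$ and
$\int\tilde g\,dx>0$. If $\ph(x)$ is replaced by $\ph(\lambda x)$ with a small
fixed $\lambda>0$, then $y''\geq\lambda^2y$, and \eqref{growth} becomes
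\[
 y'(t)\geq\bigl(y'(0)-\lambda|y(0)|\bigr)\cosh\lambda t\geq c\,\ep e^{\lambda t}.
\]
So \eqref{lower} persists. Moreover, $F',G'\geq0$, and
$G(t)\geq\ep\int(\tilde f+t\tilde g)\,dx\geq0$ for $t\geq t_1$, with some
$t_1\geq1$ independent of $\ep$. Applying Lemma \ref{key} on $[t_1,\tau]$ with
$\tau\geq4t_1$, we obtain \eqref{final} with $4t_1$ in place of $4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DGM}
D.~Del~Santo, V.~Georgiev, and E.~Mitidieri, \emph{Global existence of the
solutions and formation of singularities for a class of hyperbolic systems},
Progr. Nonlinear Differential Equations Appl., vol.~32, Birkh\"auser, 1997,
pp.~117--139.

\bibitem{GLS}
V.~Georgiev, H.~Lindblad, and C.~D. Sogge, \emph{Weighted Strichartz estimates
and global existence for semilinear wave equations}, Amer. J. Math.
\textbf{119} (1997), 1291--1319.

\bibitem{HZ}
W.~Han and Y.~Zhou, \emph{Blow up for some semilinear wave equations in
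multi-space dimensions}, Comm. Partial Differential Equations \textbf{39}
(2014), 651--665.

\bibitem{HWY}
K.~Hidano, C.~Wang, and K.~Yokoyama, \emph{Combined effects of two
nonlinearities in lifespan of small solutions to semi-linear wave equations},
Math. Ann. \textbf{366} (2016), 667--694.

\bibitem{HY}
K.~Hidano and K.~Yokoyama, \emph{Life span of small solutions to a system of
wave equations}, Nonlinear Anal. \textbf{139} (2016), 106--130. We follow the
numbering of arXiv:1505.05924.

\bibitem{ISW}
M.~Ikeda, M.~Sobajima, and K.~Wakasa, \emph{Blow-up phenomena of semilinear wave
equations and their weakly coupled systems}, J. Differential Equations
\textbf{267} (2019), 5165--5201. We follow the numbering of arXiv:1807.03937.

\bibitem{J79}
F.~John, \emph{Blow-up of solutions of nonlinear wave equations in three space
dimensions}, Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{J81}
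F.~John, \emph{Blow-up for quasilinear wave equations in three space
dimensions}, Comm. Pure Appl. Math. \textbf{34} (1981), 29--51.

\bibitem{KTW}
Y.~Kurokawa, H.~Takamura, and K.~Wakasa, \emph{The blow-up and lifespan of
solutions to systems of semilinear wave equation with critical exponents in high
dimensions}, Differential Integral Equations \textbf{25} (2012), 363--382.

\bibitem{PT}
A.~Palmieri and H.~Takamura, \emph{Nonexistence of global solutions for a weakly
coupled system of semilinear damped wave equations in the scattering case with
mixed nonlinear terms}, NoDEA Nonlinear Differential Equations Appl.
\textbf{27} (2020); arXiv:1901.04038.

\bibitem{PQS}
P.~Pol\'a\v cik, P.~Quittner, and P.~Souplet, \emph{Singularity and decay
estimates in superlinear problems via Liouville-type theorems. I: Elliptic
equations and systems}, Duke Math. J. \textbf{139} (2007), 555--579.

\bibitem{S84}
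T.~C. Sideris, \emph{Nonexistence of global solutions to semilinear wave
equations in high dimensions}, J. Differential Equations \textbf{52} (1984),
378--406.

\bibitem{YZ05}
B.~T. Yordanov and Q.~S. Zhang, \emph{Finite-time blowup for wave equations with
a potential}, SIAM J. Math. Anal. \textbf{36} (2005), 1426--1433.

\bibitem{YZ06}
B.~T. Yordanov and Q.~S. Zhang, \emph{Finite time blow up for critical wave
equations in high dimensions}, J. Funct. Anal. \textbf{231} (2006), 361--374.

\bibitem{Z01}
Y.~Zhou, \emph{Blow up of solutions to the Cauchy problem for nonlinear wave
equations}, Chinese Ann. Math. Ser. B \textbf{22} (2001), 275--280.

\end{thebibliography}

\end{document}
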